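# Maronna's Estimator in the Large Dimensional Regime: A Short Self-Contained Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Pascal and Silverstein showed that, when the dimension and the sample size grow proportionally, Maronna's robust covariance estimator is eventually well defined and asymptotically equivalent in spectral norm to a multiple of the sample covariance matrix. This article proves their theorem in full using only linear algebra, elementary probability and Burkholder's inequality. No result of random matrix theory is assumed. Two trace identities replace the deterministic equivalents and the uniqueness argument of the original proof, and one rank-one update inequality bounds both ends of the spectrum.

## I. Introduction

The covariance of centered observations $x_1,\ldots,x_n\in\mathbb C^N$ is most often estimated by the sample covariance matrix $\hat S_N=\frac1n\sum_i x_ix_i^*$. A few atypical observations can dominate this average. Maronna [2] therefore proposed to weight each observation by a nonincreasing function $u$ of its size, which leads to the equation

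$$Z=\frac1n\sum_{i=1}^n u\Big(\frac1N x_i^*Z^{-1}x_i\Big)x_ix_i^*. \tag{1}$$

Couillet, Pascal and Silverstein [1] studied (1) for $N$ and $n$ large and comparable, when each $x_i$ is a linear image of a vector with independent entries. They proved that the solution is eventually unique and, once rescaled, approaches $\hat S_N$ in spectral norm. The core of their proof is the almost sure (a.s.) convergence

$$\max_{i\le n}|\rho_i-1|\to0,\qquad \rho_i\triangleq\frac1Nx_i^*\hat S_N^{-1}x_i. \tag{2}$$

To reach (2), they combine three tools: a theorem excluding eigenvalues outside the limiting support [3], [4], a quantitative deterministic equivalent for the resolvent adapted from [5], and an analysis of the smallest eigenvalue after one sample is deleted. Existence and uniqueness are then treated through Yates' interference functions [6].

Later work has changed the model or the estimator. Elliptical samples are considered in [7]. Zhang, Cheng and Singer [8] analyze Tyler's estimator for Gaussian samples, and refer to [1] for (2) under moment conditions. Romanov, Kur and Nadler [9] obtain finite-sample bounds for continuous distributions with stronger concentration and small-ball properties, and their existence proof follows [1]. To our knowledge, the original argument has remained the only one that covers the theorem of [1] in its full generality.

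The proof given here rests on three observations.

- The extreme eigenvalues can be bounded directly, by adding the samples one at a time and following a regularized smallest eigenvalue. The failure probability is small enough that deleting a sample costs only a union bound.
- The $\rho_i$ average exactly to one. It is therefore enough to show that they are close to each other, and no limit has to be computed.
- Solutions of (1) satisfy a similar trace identity. It forces the iterations started from above and from below to meet, which gives existence, uniqueness and convergence together.

Section II states the theorem and compares the proof with earlier work, and Section III concludes. The proof occupies Appendices A–D.

*Notations:* The eigenvalues of a Hermitian $N\times N$ matrix $H$ are $\lambda_1(H)\le\dots\le\lambda_N(H)$, and $\preceq$ is the positive semidefinite order. We write $\|H\|$ and $\|H\|_F$ for the spectral and Frobenius norms, and $\|\xi\|_p=(\mathrm E|\xi|^p)^{1/p}$ for a random variable $\xi$. Constants in $O(\cdot)$ are deterministic and do not depend on $N$, $M$, $n$ or a sample index.

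## II. Main results

### A. Theoretical results

The model is that of [1]. The samples are $x_i=A_Ny_i$, where $y_i=(y_{i1},\ldots,y_{iM})^{\sf T}$ and $A_N\in\mathbb C^{N\times M}$ is deterministic, with $C_N\triangleq A_NA_N^*$ positive definite. The dimensions $N$ and $M$ depend on $n$, and $c_N\triangleq N/n$. The function $u:[0,\infty)\to[0,\infty)$ satisfies two conditions:

(i) $u$ is continuous and nonincreasing;

(ii) $\phi(s)\triangleq su(s)$ is nondecreasing, has a finite supremum $\phi_\infty>1$, and is strictly increasing on $J\triangleq\{s:\phi(s)<\phi_\infty\}$.

Thus $\phi$ maps $J$ onto $[0,\phi_\infty)$, with a continuous inverse $\phi^{-1}$. Also $\phi(s)>0$ for $s>0$, so $u$ is positive everywhere.

The statistical assumptions are the following.

**A1.** The $y_{ij}$ are independent, with $\mathrm E[y_{ij}]=0$, $\mathrm E|y_{ij}|^2=1$ and $\mathrm E|y_{ij}|^{8+\eta}\le\alpha$ for fixed $\eta,\alpha>0$.

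**A2.** $0<\liminf_n c_N\le\limsup_n c_N<1$.

**A3.** $\limsup_n\|C_N\|<\infty$.

**Theorem 1.** *Under A1–A3, the following statements hold.*

*(I) Almost surely, for all large $n$, equation (1) has exactly one solution $\hat C_N\in\mathbb C^{N\times N}$. It is the limit of the iteration*

$$Z^{(t+1)}=\frac1n\sum_{i=1}^n u\Big(\frac1Nx_i^*(Z^{(t)})^{-1}x_i\Big)x_ix_i^*$$

*started from any positive definite $Z^{(0)}$, in particular from $I_N$.*

*(II) With $\hat C_N$ chosen arbitrarily when (1) is not uniquely solvable,*

$$\big\|\phi^{-1}(1)\hat C_N-\hat S_N\big\|\to0\quad\text{a.s.}$$

*Proof:* See Appendix A.

**Corollary 1.** *Under A1–A3, $\max_{i\le N}|\phi^{-1}(1)\lambda_i(\hat C_N)-\lambda_i(\hat S_N)|\to0$ a.s.*

*Proof:* See Appendix A.

These statements contain Theorem 1 and Corollary 1 of [1]. Three further hypotheses made there are not needed: that the entries be real or circular, that $M/N$ be bounded, and that $\lambda_1(C_N)$ stay away from zero. As in [1], the entries need not be identically distributed and may be discrete. The invertibility of $\hat S_N$ is therefore not automatic, and it is part of what we prove.

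### B. Comparison with earlier proofs

The comparison of a solution with $\hat S_N$ through its extreme weights, in (5)–(6) below, is taken from [1]. So is the standard leave-one-out use of the Sherman–Morrison formula. Monotone iterations and trace identities are classical in this subject [2], [6], [10]. The identity $\sum_i\rho_i=n$ is the familiar fact that leverage scores sum to the rank.

Controlling extreme eigenvalues by rank-one updates of a resolvent is due to Batson, Spielman and Srivastava [11]. The method was applied to random samples by Srivastava and Vershynin [12] and by Yaskov [13]. Chafaï and Tikhomirov [14] reached the sharp Bai–Yin edges [15] in this way, using additional shifts that keep the barrier away from the spectrum.

Our potential is a scalar form of the $\ell_{1/2}$-regularized eigenvalue of Allen-Zhu, Liao and Orecchia [16]. At constant regularization weight, the update inequality (9) is essentially their Theorem 3.2. Used directly, that version bounds the smallest eigenvalue away from zero only for $N/n<1/2$. We let the weight decrease linearly to zero as the samples arrive. This covers every ratio below one, and gives the sharp lower edge through the inequality between arithmetic and geometric means. Variable weights are common in online learning, but we have not seen them used for this purpose.

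With this bound in hand, Proposition 1 (deterministic equivalent), Proposition 2 (no eigenvalue outside the support) and Theorem 2 (interference functions) of [1] are not needed, and its leave-one-out Lemma 1 reduces to a union bound.

## III. Conclusion

The equivalence between Maronna's estimator and the sample covariance matrix can be proved without any knowledge of the limiting spectrum. Beyond their independence, the samples enter the argument only through the moment bound on quadratic forms in Lemma 5. Theorem 1 therefore extends to any independent samples that satisfy this lemma for some $p>4$.

## Appendix A. Proof of Theorem 1 and Corollary 1

Throughout the appendices,

$$p\triangleq4+\frac\eta2,\qquad z_i\triangleq C_N^{-1/2}x_i,\qquad R\triangleq\sum_{i=1}^nz_iz_i^*.$$

Hence $\hat S_N=\frac1nC_N^{1/2}RC_N^{1/2}$. Since $p>4$, probabilities of order $n^{1-p/2}$ are summable. All the randomness is handled by two lemmas.

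**Lemma 1.** *Assume A1 and $N\le cn$ for a fixed $c\in(0,1)$. Then:*

*(a) for each fixed $0<\varepsilon<(1-\sqrt c)^2$, $\ P(\lambda_1(R)<\varepsilon n)=O(n^{-p/2})$;*

*(b) $P(\lambda_N(R)>12n)=O(n^{1-p/2})$.*

*The constants depend only on $c,\varepsilon,\eta,\alpha$.*

*Proof:* See Appendix B.

**Lemma 2.** *Assume A1 and A2. Almost surely, $\hat S_N$ is invertible for all large $n$ and (2) holds.*

*Proof:* See Appendix C.

*Proof of Theorem 1:* Write $S=\hat S_N$, $\rho_-=\min_i\rho_i$ and $\rho_+=\max_i\rho_i$. By Lemma 2, almost surely for all large $n$,

$$S\succ0\quad\text{and}\quad0<\rho_-\le\rho_+<\phi_\infty. \tag{3}$$

We deduce Part (I) from (3) alone.

Let $d_i(Z)=\frac1Nx_i^*Z^{-1}x_i$, and let $F(Z)$ be the right-hand side of (1). Since $u>0$ and $S\succ0$, the matrix $F(Z)$ is positive definite whenever it is defined. In particular, every solution is positive definite. On positive definite matrices $F$ is continuous. It also preserves order, because inversion and $u$ both reverse it.

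*Two properties of solutions.* Let $Z=F(Z)$ and $d_i=d_i(Z)$. Multiplying (1) by $Z^{-1}$ and taking the trace gives

$$\frac1n\sum_{i=1}^n\phi(d_i)=1. \tag{4}$$

With $d_-=\min_id_i$ and $d_+=\max_id_i$, equation (1) also gives

$$u(d_+)S\preceq Z\preceq u(d_-)S. \tag{5}$$

Inverting (5) and evaluating at $x_i$, we get $u(d_+)d_i\le\rho_i\le u(d_-)d_i$. At the indices attaining $d_-$ and $d_+$, this yields

$$\rho_-\le\phi(d_-)\le\phi(d_+)\le\rho_+. \tag{6}$$

By (3), all the $d_i$ therefore lie in $J$, where $\phi$ is injective.

*Part (I).* For $r>0$,

$$F(rS)=\frac rn\sum_{i=1}^n\frac{\phi(\rho_i/r)}{\rho_i}\,x_ix_i^*.$$

The ratio $\phi(\rho_i/r)/\rho_i$ tends to $\phi_\infty/\rho_i>1$ as $r\to0$, and to $0$ as $r\to\infty$. Hence $F(r_-S)\succeq r_-S$ for all small $r_-$, and $F(r_+S)\preceq r_+S$ for all large $r_+$.

Fix such $r_-<r_+$. The iterates of $F$ started at $r_-S$ increase, those started at $r_+S$ decrease, and the former stay below the latter. They converge to two solutions $Z_-\preceq Z_+$.

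Now $\phi(d_i(Z_+))\le\phi(d_i(Z_-))$ for each $i$, and by (4) both sides have the same sum over $i$. They are thus equal for each $i$. Injectivity gives $d_i(Z_+)=d_i(Z_-)$, and then (1) gives $Z_+=Z_-$.

Every orbit of $F$ starting between $r_-S$ and $r_+S$ is squeezed to this solution. Any two positive definite matrices lie in a common such interval, so all orbits have the same limit. Since a solution is a constant orbit, there is only one.

*Part (II).* Take $Z=\hat C_N$. By (6) and Lemma 2, $d_\pm\to\phi^{-1}(1)$ a.s., so that $\phi^{-1}(1)u(d_\pm)\to\phi(\phi^{-1}(1))=1$. By (5),

$$\big\|\phi^{-1}(1)\hat C_N-S\big\|\le\max_\pm\big|\phi^{-1}(1)u(d_\pm)-1\big|\;\|S\|.$$

Lemma 1(b) and the Borel–Cantelli lemma give $\|S\|\le12\|C_N\|$ for all large $n$ a.s. Assumption A3 completes the proof. ∎

*Proof of Corollary 1:* By Weyl's inequality, each eigenvalue difference is at most the norm in Part (II). ∎

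## Appendix B. Proof of Lemma 1

For a Hermitian matrix $H$ and a weight $m\ge0$, define

$$L_m(H)\triangleq\sup_{\ell<\lambda_1(H)}\big\{\ell-m\operatorname{tr}(H-\ell I_N)^{-1}\big\}. \tag{7}$$

Then $L_m(H)\le\lambda_1(H)$ and $L_m(0)=-2\sqrt{mN}$.

*One update.* Let $m>0$. The function in braces is strictly concave and tends to $-\infty$ at both ends of its domain. It has a unique maximizer $\ell$, which depends continuously on $H$. At this point, $G=(H-\ell I_N)^{-1}\succ0$ satisfies $m\operatorname{tr}G^2=1$. Consequently,

$$\|G\|_F=m^{-1/2},\qquad\|mG^2\|_F\le m\operatorname{tr}G^2=1.$$

For a vector $z$, put

$$\tau=\operatorname{tr}G,\qquad a=z^*Gz,\qquad b=m\,z^*G^2z.$$

If $H$ is fixed and $z$ is one of the $z_i$, Lemma 5 gives

$$\mathrm E[b]=1,\qquad\|b\|_p\le K+1,\qquad\|a-\tau\|_p\le Km^{-1/2}. \tag{8}$$

Let $0\le h\le m$, and choose a sign such that $1\pm a>0$. By Lemma 3, the matrix $H\pm zz^*-\ell I_N$ is positive definite, and its inverse has trace $\tau\mp\frac{b}{m(1\pm a)}$. Using the same $\ell$ in (7), we obtain

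$$L_{m-h}(H\pm zz^*)\ \ge\ L_m(H)+h\tau\pm\Big(1-\frac hm\Big)\frac b{1\pm a}. \tag{9}$$

We apply (9) with $z=z_k$, for $k=1,\ldots,n$, and write $\tau_k,a_k,b_k$ for the corresponding quantities. Let $R_k=\sum_{i\le k}z_iz_i^*$, and let $\mathrm E_k$ be the conditional expectation given $z_1,\ldots,z_k$. At step $k$ the matrix $H$ will be $\pm R_{k-1}$, so (8) holds conditionally on $z_1,\ldots,z_{k-1}$.

*Part (a).* Let $\sigma=1-\sqrt c$. At step $k$, use the plus sign and

$$H=R_{k-1},\qquad m=m_k\triangleq\sigma^2(n-k+1),\qquad h=\sigma^2.$$

The weight goes from $\sigma^2n$ to $0$, and $L_{\sigma^2n}(0)\ge-2\sigma\sqrt c\,n$. Summing (9) gives

$$\lambda_1(R)\ge-2\sigma\sqrt c\,n+\sum_{k=1}^ng_k,\qquad g_k\triangleq\sigma^2\tau_k+\Big(1-\frac{\sigma^2}{m_k}\Big)\frac{b_k}{1+a_k}. \tag{10}$$

Since $a_k,b_k,\tau_k\ge0$,

$$g_k\ge\sigma^2\tau_k+\frac{b_k}{1+\tau_k}-b_k|a_k-\tau_k|-\frac{\sigma^2}{m_k}b_k.$$

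By (8) and the Cauchy–Schwarz inequality,

$$\mathrm E_{k-1}[g_k]\ge\sigma^2\tau_k+\frac1{1+\tau_k}-O\big((n-k+1)^{-1/2}\big).$$

The error terms sum to $O(\sqrt n)$. Whatever the value of $\tau_k$, we have

$$\sigma^2(1+\tau_k)+\frac1{1+\tau_k}\ge2\sigma,$$

so the main term is at least $2\sigma-\sigma^2$. As $2\sigma-\sigma^2-2\sigma\sqrt c=\sigma^2$, inequality (10) implies

$$\lambda_1(R)\ge\sigma^2n-O(\sqrt n)+\sum_{k=1}^n\big(g_k-\mathrm E_{k-1}[g_k]\big).$$

The variable $\tau_k$ is determined by $z_1,\ldots,z_{k-1}$, and $0\le g_k-\sigma^2\tau_k\le b_k$. Each martingale difference in the last sum thus has $L^p$ norm at most $2(K+1)$. By Lemma 4, the sum has $L^p$ norm $O(\sqrt n)$. Since $\varepsilon<\sigma^2$, Markov's inequality proves (a).

*Part (b).* Use the minus sign and

$$H=-R_{k-1},\qquad m=16n,\qquad h=0.$$

Now $\tau_k\le\sqrt N\|G\|_F\le1/4$, so (8) and Markov's inequality give $P(a_k>1/2)=O(n^{-p/2})$. Lemma 4, applied to the martingale differences $b_k-1$, likewise gives $P(\sum_kb_k>2n)=O(n^{-p/2})$. Outside these $n+1$ events, (9) applies at every step, and

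$$-\lambda_N(R)\ge L_m(-R)\ge-2\sqrt{16nN}-2\sum_{k=1}^nb_k\ge-12n.$$

This proves (b). ∎

## Appendix C. Proof of Lemma 2

By A2, there is $c<1$ with $N\le c(n-1)$ for all large $n$. Let $\varepsilon=(1-\sqrt c)^2/2$ and

$$R_{(i)}=R-z_iz_i^*,\qquad\Omega_i=\{\lambda_1(R_{(i)})\ge\varepsilon(n-1)\}.$$

Lemma 1(a), applied to the $n-1$ remaining samples, gives $P(\Omega_i^c)=O(n^{-p/2})$.

On $\Omega_i$, put $G_i=R_{(i)}^{-1}$ and $a_i=z_i^*G_iz_i$. There $\|G_i\|=O(n^{-1})$, and hence $\|G_i\|_F=O(n^{-1/2})$. Since $z_i$ is independent of $R_{(i)}$, Lemma 5 and Markov's inequality give, for each fixed $\delta>0$,

$$P\big(\Omega_i\cap\{|a_i-\operatorname{tr}G_i|>\delta\}\big)=O(n^{-p/2}).$$

Take a union bound over $i$ and apply the Borel–Cantelli lemma. Almost surely, all the $\Omega_i$ hold for large $n$, so that $R\succ0$, and moreover $\max_i|a_i-\operatorname{tr}G_i|\to0$.

Lemma 3 now gives

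$$0\le\operatorname{tr}G_i-\operatorname{tr}R^{-1}=\frac{z_i^*G_i^2z_i}{1+a_i}\le\|G_i\|,\qquad c_N\rho_i=z_i^*R^{-1}z_i=\frac{a_i}{1+a_i}.$$

By the first relation, the $a_i$ are uniformly within $o(1)$ of the same number $\operatorname{tr}R^{-1}$. The map $a\mapsto a/(1+a)$ is $1$-Lipschitz on $[0,\infty)$ and $\liminf c_N>0$, so the second relation gives $\max_{i,j}|\rho_i-\rho_j|\to0$ a.s. Finally,

$$\frac1n\sum_{i=1}^n\rho_i=\frac1N\operatorname{tr}\big(\hat S_N^{-1}\hat S_N\big)=1,$$

and (2) follows. ∎

## Appendix D. Auxiliary lemmas

**Lemma 3 (Sherman–Morrison formula).** *Let $G\succ0$, $z\in\mathbb C^N$ and $a=z^*Gz$. If $1\pm a>0$, then $G^{-1}\pm zz^*\succ0$ and*

$$(G^{-1}\pm zz^*)^{-1}=G\mp\frac{Gzz^*G}{1\pm a}.$$

*Proof:* The matrix is congruent to $I_N\pm ww^*$, where $w=G^{1/2}z$ and $w^*w=a$, so it is positive definite. The formula is checked by multiplication. ∎

**Lemma 4 (Burkholder's inequality).** *For $p\ge2$, there is a constant $\kappa_p$ such that every finite sequence of complex martingale differences $\xi_k$ satisfies*

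$$\Big\|\sum_k\xi_k\Big\|_p\le\kappa_p\Big(\sum_k\|\xi_k\|_p^2\Big)^{1/2}.$$

*Proof:* Apply the square function inequality $\|\sum_k\xi_k\|_p\le C_p\|(\sum_k\xi_k^2)^{1/2}\|_p$ for real martingale differences [17, Theorem 3.2] to the real and imaginary parts. Then use the triangle inequality in $L^{p/2}$. ∎

The last lemma is a standard estimate, see [18, Lemma B.26]. The form used here follows quickly from Lemma 4.

**Lemma 5 (Quadratic forms).** *Assume A1 and let $p=4+\eta/2$. There is $K=K(\eta,\alpha)$ such that, for every $i$ and every deterministic Hermitian $B\in\mathbb C^{N\times N}$,*

$$\mathrm E[z_i^*Bz_i]=\operatorname{tr}B,\qquad\|z_i^*Bz_i-\operatorname{tr}B\|_p\le K\|B\|_F.$$

*Proof:* Let $W=C_N^{-1/2}A_N$ and $D=W^*BW$. Since $WW^*=I_N$, we have $\operatorname{tr}D=\operatorname{tr}B$ and $\|D\|_F=\|B\|_F$. Then $z_i^*Bz_i-\operatorname{tr}B=\sum_{j\le M}\xi_j$, where

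$$\xi_j=D_{jj}(|y_{ij}|^2-1)+2\operatorname{Re}\Big(\bar y_{ij}\sum_{k<j}D_{jk}y_{ik}\Big)$$

are martingale differences in $j$. This gives the mean.

By A1, $\|y_{ij}\|_{2p}\le\nu\triangleq\alpha^{1/(2p)}$. The inner sum is independent of $y_{ij}$, and Lemma 4 bounds its $L^p$ norm. Therefore

$$\|\xi_j\|_p\le(1+\nu^2+2\kappa_p\nu^2)\Big(\sum_k|D_{jk}|^2\Big)^{1/2}.$$

A second application of Lemma 4 finishes the proof. ∎
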